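\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=2em,itemsep=3pt,topsep=5pt}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\Fal}{\mathrm{Fal}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ce}{Ce}
\begin{document}

\title{Uniform positivity for pointed Gross--Schoen cycles}
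\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, on every curve of genus $g\geq2$ over $\Qbar$, the
Gross--Schoen cycle based at a point has positive Beilinson--Bloch
height, except for a number of base points bounded in terms of $g$.
The height is at least a positive multiple of the Faltings height
of the curve plus the N\'eron--Tate height of the point. No additive
constant is lost and no curves are excluded. In genus $3$ and $4$
the proof uses the geometric nefness of the Gross--Schoen line bundle
and an archimedean gain in the Hodge index theorem; in genus $3$ it
also uses a new intersection identity on $C^5$. The positivity
conjecture for the canonical cycle is not proved here.
\end{abstract}

\begingroup
\small
\tableofcontents
\endgroup

\section{Introduction}\label{sec:introduction}
The N\'eron--Tate height of a divisor of degree zero on a curve is
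nonnegative. For homologically trivial cycles of codimension two, the
corresponding sign of the height of Beilinson and Bloch \cite{Bei,Blo}
is predicted by the arithmetic standard conjectures \cite{GiS}.

The basic example is the modified diagonal $\Delta_e$ on $C^3$,
attached by Gross and Schoen \cite{GS} to a smooth projective curve
$C$ and a point $e\in C$. It is defined more generally for a divisor
$e$ of degree one. Suppose that $C$ has genus $g\geq2$ and is defined
over $\Qbar$, and let $\xi$ be a class with $(2g-2)\xi=\omega_C$.
Zhang \cite[Theorem~1.3.1]{Zh10} proves
\begin{equation}\label{eq:zhang}
 \langle\Delta_e,\Delta_e\rangle=H+6(g-1)|e|^2,
 \qquad
 H=\langle\Delta_\xi,\Delta_\xi\rangle
  =\frac{2g+1}{2g-2}\,\omega^2-\varphi .
\end{equation}
Here $|e|^2$ is the N\'eron--Tate height of $e-\xi$, the number
$\omega^2$ is the admissible self-intersection of the dualizing sheaf,
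and $\varphi$ is the sum of the local $\varphi$-invariants. All heights
are absolute; see Section~\ref{sec:preliminaries}.

Zhang conjectures that $H\geq0$ \cite[Conjecture~1.4.1]{Zh10}, and Yuan
asks whether the adelic line bundle with height function $H$ is
arithmetically nef and big \cite[Section~3.3.5]{Yuan}. Gao--Zhang
\cite[Theorem~1.1]{GZ} bound $\langle\Delta_e,\Delta_e\rangle$ from
below on a dense open subset of the moduli space, up to an additive
constant. Dong \cite{Dong} proves that the geometric part of this line
bundle is nef. Neither result determines the sign for curves of small
height. Jorgenson--Kramer--Smajlovi\'c--Spilioti \cite{JKSS} prove
$H>0$ for the modular curves $X_0(N)$ of large squarefree level prime
to $6$.

We do not settle Zhang's conjecture or Yuan's question. We obtain the
predicted sign for the original, pointed cycles on every curve, apart
from a uniformly bounded number of base points.

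\subsection{Positivity for pointed curves}

\begin{theorem}[Uniform positivity]\label{thm:main}
For every $g\geq2$ there are $c>0$ and $n_0\geq1$, depending only on
$g$, with the following property. If $C$ is a smooth projective curve
of genus $g$ over $\Qbar$, then
\begin{equation}\label{eq:main}
 \langle\Delta_e,\Delta_e\rangle
 \geq c\,\bigl(\max\{h_{\Fal}(C),1\}+|e|^2\bigr)
\end{equation}
for all points $e\in C(\Qbar)$ with fewer than $n_0$ exceptions.

In particular, if $C$ is defined over a number field $K$, then
\eqref{eq:main} holds for every point with $[K(e):K]\geq n_0$.
\end{theorem}

For base points on the curve, this removes from the inequality of
Gao--Zhang both the additive constant and the restriction to an open
set of curves. The price is the bounded exceptional set.

\subsection{The inequality for the dualizing sheaf}
The essential minimum of $|e|^2$ on $C$ is at least $\omega^2/(4g-4)$
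\cite{Zh93}. By \eqref{eq:zhang}, the quantity to be controlled is
therefore $H+\frac32\omega^2$.

\begin{theorem}[A uniform gap]\label{thm:gap}
For every $g\geq2$ there is $\delta>0$ such that every smooth
projective curve of genus $g$ over $\Qbar$ satisfies
\begin{equation}\label{eq:gap}
 H+\tfrac32\,\omega^2
 =\frac{5g-2}{2g-2}\,\omega^2-\varphi\;\geq\;\delta\,\omega^2 .
\end{equation}
\end{theorem}

The closest earlier result is the inequality
$\omega^2\geq\frac{g-1}{2g+1}\varphi$ of Wilms \cite{Wil}, which
improves a bound of de Jong \cite{dJ}. It is equivalent to
\begin{equation}\label{eq:wilms}
 H+\frac{2g+1}{2g-2}\,\omega^2\geq0 .
\end{equation}
This gives Theorem~\ref{thm:gap} for $g\geq5$, and $H=0$ for $g=2$.
In these genera Theorem~\ref{thm:main} is a combination of known
estimates. In genus $4$, inequality \eqref{eq:wilms} gives only
$\delta=0$, and in genus $3$ it is too weak. The new arguments concern
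these two genera.

\subsection{Ceresa cycles}
For a cycle $V$ on a polarized abelian variety, Gu \cite{Gu} defines the
height of Fourier type $h_{\mathrm{BB},\mathcal F}$ of
$\Ce(V)=\frac12(V-[-1]_*V)$, and conjectures that it is nonnegative
\cite[Conjecture~1.1]{Gu}.

\begin{corollary}[Pointed Ceresa cycles]\label{cor:ceresa}
Let $C$ be as in Theorem~\ref{thm:main}. For all $e\in C(\Qbar)$ with
fewer than $n_0$ exceptions, the curve $V=C-e$ in the principally
polarized Jacobian satisfies
\[
 h_{\mathrm{BB},\mathcal F}(\Ce(V))
 \geq\tfrac c6\bigl(\max\{h_{\Fal}(C),1\}+|e|^2\bigr).
\]
\end{corollary}

\subsection{Sketch of the proof of Theorem~\ref{thm:main}}

\paragraph{A critical inequality.}
For $g=3,4$ we write $H+\frac32\omega^2$ as a negative multiple of an
intersection number $\overline M^2\cdot\overline\Omega$ to which the
arithmetic Hodge index theorem applies. In genus $4$ this is a
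computation on $C^2$ that recovers \eqref{eq:wilms}. In genus $3$ we
work on $C^5$. The two coordinates of the vertices of a regular
pentagon define two limits of nef line bundles
$\overline L_a,\overline L_b$, and
\[
 \overline L_a^3\cdot\overline L_b^3
 =\frac{1125}{16}\Bigl(H+\frac32\,\omega^2\Bigr).
\]

\paragraph{Bounded height.}
The curvature measure of $\overline M\cdot\overline\Omega$ has total
mass zero but is not zero. As in the proofs of the Bogomolov conjecture
\cite{Ull,Zh98}, a change of the complex metrics then gives a strict
gain. This gain is uniform over curves of bounded height.

\paragraph{Large height.}
Dong's theorem and Yuan's bigness theorem give
$H\geq-\frac12\omega^2-O(1)$. This proves \eqref{eq:gap} when
$\omega^2$ is large.

\paragraph{Counting exceptions.}
We bound the number of points with
$|e|^2<(1-\eta)\omega^2/(4g-4)$ by the Green-function method of
Looper--Silverman--Wilms \cite{LSW} and Yu--Yuan--Zhou \cite{YYZ}.
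We center the estimate at $\xi$, since the exact constant $1/(4g-4)$
is needed.

\section*{Use of generative AI}
This manuscript, including its proofs, was produced by a generative AI
system.

\section{Heights and adelic line bundles}\label{sec:preliminaries}

Tensor products are written additively. Heights and arithmetic
intersection numbers over a number field $K$ are divided by $[K:\QQ]$.
They are then unchanged by finite extensions. We may thus assume that
$K$ is totally complex, that $C$ has semistable reduction over $K$, and
that $\xi$ and any given finite set of points are defined over $K$.

\subsection{The admissible pairing}
Let $(\cdot,\cdot)_a$ be Zhang's admissible pairing \cite{Zh93}, and
put $\omega^2=(\omega,\omega)_a$. The N\'eron--Tate pairing is
normalized so that it equals $-(\cdot,\cdot)_a$ in degree zero. For
points $x,y\in C$, we write $\langle x,y\rangle$ for the N\'eron--Tate
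pairing of $x-\xi$ and $y-\xi$, and $|x|^2=\langle x,x\rangle$.
Adjunction $(x,x)_a=-(\omega,x)_a$ gives
\begin{equation}\label{eq:pairing}
 (\omega,x)_a=\frac{g-1}{g}|x|^2+\frac{\omega^2}{4g(g-1)},
 \qquad
 (x,y)_a=\frac{|x|^2+|y|^2}{2g}-\langle x,y\rangle
          -\frac{\omega^2}{4g(g-1)} .
\end{equation}
For distinct points $x,y\in C(K)$ there are local decompositions
\begin{equation}\label{eq:local}
 (x,y)_a=\sum_v w_v\bigl(i_v(x,y)+g_v(x,y)\bigr),
 \qquad
 \varphi=\sum_v w_v\varphi_v,
\end{equation}
with the usual weights $w_v>0$. At a finite place, $i_v\geq0$ is the
intersection number on the minimal regular model and $g_v$ is the
admissible Green function of the reduction graph. At an infinite place,
$i_v=0$ and $g_v$ is the Arakelov Green function, with the sign for
which it tends to $+\infty$ on the diagonal.

\begin{proposition}[Sums of Green functions]\label{prop:green}
There is $C_0=C_0(g)$ such that, for every place $v$ and all distinct
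points $x_1,\ldots,x_n\in C(K)$,
\[
 \sum_{i\ne j}g_v(x_i,x_j)\geq-C_0\,n\log(2n)\,\varphi_v .
\]
\end{proposition}
\begin{proof}
At an infinite place this is a theorem of Yu--Yuan--Zhou \cite{YYZ},
who give explicit constants.

At a finite place, let $\ell_v$ be the total length of the reduction
graph, $r$ its effective resistance, and $\mu$ its admissible
probability measure. The kernel $g_v$ is positive semidefinite, and
\[
 g_v(x,x)=\int r(x,y)\,d\mu(y)-\frac12\iint r\,d\mu\,d\mu\leq\ell_v .
\]
The sum is therefore at least $-n\ell_v$. By Cinkir \cite{Cin},
$\ell_v$ is at most a constant multiple of $\varphi_v$, with a constant
depending only on $g$.
\end{proof}

\subsection{Line bundles on the moduli space}
Let $g\geq3$. As in \cite{Dong}, fix a smooth geometrically integral
fine-level parameter variety $\mathcal M$ for pairs $(C,\xi)$, defined
over a number field $k$. It is finite and surjective over the coarse
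moduli space. Fix an embedding $\mathcal M\subset\mathbb P^N_k$, and
let $h$ be the associated Weil height.

\begin{theorem}[Known positivity results]\label{thm:known}\leavevmode
\begin{enumerate}
\item The function $H$ is the height function of an integrable adelic
line bundle $\overline G$ on $\mathcal M$ \cite{GZ}, whose geometric
part is nef \cite[Theorem~1.3]{Dong}.
\item The function $\omega^2$ is the height function of an adelic line
bundle $\overline W$ on $\mathcal M$, which is nef and big on every
smooth locally closed subvariety. For every $g\geq2$ there is
$c_0(g)>0$ with $\omega^2\geq c_0\max\{h_{\Fal}(C),1\}$ \cite{Yuan}.
\item Let $\overline L,\overline A$ be adelic line bundles on a
quasi-projective variety over a number field. If the geometric part of
$\overline L$ is big, there are $\epsilon>0$ and $b\in\RR$ such that
$h_{\overline L}\geq\epsilon h_{\overline A}-b$ on a dense open subset
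\cite[Section~5.3]{YZ}.
\end{enumerate}
\end{theorem}

\begin{lemma}[Height comparisons]\label{lem:comparison}
There are $C_1,C_2>0$ such that, on $\mathcal M(\Qbar)$,
\[
 H\geq-\tfrac12\omega^2-C_1,\qquad h\leq C_2(\omega^2+1).
\]
\end{lemma}
\begin{proof}
Let $S\subset\mathcal M$ be a smooth locally closed subvariety of
dimension $d>0$. The geometric parts $G,W$ are nef on $S$, and
$(G+\frac12W)^d\geq2^{-d}W^d>0$. By the Hilbert--Samuel formula
\cite[Section~5.2]{YZ}, both $G+\frac12W$ and $W$ are big on $S$.
Theorem~\ref{thm:known}(iii) gives the two inequalities on a dense open
subset of $S$. Noetherian induction proves the lemma.
\end{proof}

\begin{lemma}[Conjugates of points of bounded height]\label{lem:compact}
For every $B>0$ there is a compact subset $\mathcal K$ of
$\coprod_{\tau:k\hookrightarrow\CC}\mathcal M_\tau(\CC)$ with the
following property. If $s\in\mathcal M(K)$ and $h(s)\leq B$, then
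$\sigma(s)\in\mathcal K$ for at least half of the embeddings
$\sigma:K\hookrightarrow\CC$.
\end{lemma}
\begin{proof}
Let $F_1,\ldots,F_r$ be forms of a common degree $m$, with algebraic
integer coefficients, that define the boundary of $\mathcal M$ in its
projective closure. Put
\[
 \lambda_v(s)=m\log\max_j|s_j|_v-\log\max_i|F_i(s)|_v .
\]
These functions are nonnegative at finite places and at least $-b$ at
infinite places, for a fixed $b\geq0$. Their weighted sum is at most
$mh(s)$. Hence $\lambda_\sigma(s)+b\leq2(mB+b)$ for at least half of
the embeddings, and this condition defines a compact set.
\end{proof}

\subsection{Line bundles on powers of the curve}

\begin{definition}[Pairing bundles]\label{def:bundles}
Let $J$ be the Jacobian of $C$, and put $\iota(x)=x-\xi$. Let
$\overline\Theta$ be a symmetric $\QQ$-line bundle in the class of the
principal polarization, with its canonical adelic metric. On $J\times J$
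put
$\overline P=m^*\overline\Theta-p_1^*\overline\Theta-p_2^*\overline\Theta$,
where $m$ is the addition. On $C^n$, define
\[
 \overline P_{kl}=(\iota\circ p_k,\iota\circ p_l)^*\overline P,
 \qquad
 \overline L_u=\frac12\sum_{k,l=1}^nu_ku_l\overline P_{kl}
 \quad(u\in\RR^n).
\]
Intersection numbers are extended to real coefficients by
multilinearity.
\end{definition}

For $u\in\ZZ^n$, the bundle $\overline L_u$ is the pullback of
$\overline\Theta$ by $x\mapsto\sum u_k\iota(x_k)$. Thus
$\overline L_u$ is nef for rational $u$.

A monomial of degree $n+1$ in the $\overline P_{kl}$ is a graph
$\Gamma$ with $n$ vertices and $n+1$ edges, loops being allowed.
Write $I(\Gamma)$ for its arithmetic intersection number. The following
rules are a form of the graph calculus of de Jong \cite{dJ} and Wilms
\cite{Wil}.

\begin{lemma}[Graph rules]\label{lem:graphs}\leavevmode
\begin{enumerate}
\item If $\Gamma$ has a vertex of valence at most one, then
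$I(\Gamma)=0$.
\item A vertex $k$ occurring only in one factor $\overline P_{kk}$ may
be removed, replacing that factor by $2g$.
\item A vertex $k$ occurring only in $\overline P_{jk}\overline P_{kl}$,
with $j,l\ne k$, may be removed, replacing this product by
$-\overline P_{jl}$.
\item One has
\[
 \overline P_{11}^2=E:=\frac{g}{g-1}\,\omega^2,\qquad
 \overline P_{12}^3=-H,\qquad
 \overline P_{11}\overline P_{12}\overline P_{22}=0 .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
On the $k$th factor, $P_{jk}$ has degree zero for $j\ne k$ and $P_{kk}$
has degree $2g$. The projection formula gives (i) and (ii).

Let $\overline F=(\mathrm{id}\times\iota)^*\overline P$ on $J\times C$.
The Deligne pairing along $C$ of two copies of $\overline F$ is an
adelic line bundle on $J\times J$ with underlying $\QQ$-line bundle
$-P$. It is multiplied by $2$ under $[2]\times\mathrm{id}$. By
uniqueness of the invariant metric it equals $-\overline P$, which
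proves (iii).

Likewise, the Deligne pairing of $\overline F$ with
$2\iota^*\overline\Theta$ is multiplied by $2$ under $[2]$. Its
underlying $\QQ$-line bundle on $J$ is trivial, because
$\iota^*\Theta=g\xi$ in $\Pic(C)_{\QQ}$. It is therefore trivial, which
gives the last equality in (iv). The second equality is
\cite[Theorem~2.3.5]{Zh10}. The first is Zhang's formula
$\omega^2/(8g-8)$ for the height of $\iota(C)$ with respect to
$\overline\Theta$; see \cite{Zh95,dJ}.
\end{proof}

\section{Proof of Theorem~\ref{thm:gap}}\label{sec:gap}

\subsection{An archimedean gain}
We use the arithmetic Hodge index theorem in the following form
\cite{YZ17}. On a smooth projective variety of dimension $n$ over a
number field, let $\overline L_1,\ldots,\overline L_{n-1}$ be nef adelic
line bundles whose underlying line bundles are ample. If $\overline M$
is integrable and $M\cdot L_1\cdots L_{n-1}=0$, then
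$\overline M^2\cdot\overline L_1\cdots\overline L_{n-1}\leq0$.

\begin{proposition}[Uniform strictness]\label{prop:gain}
Fix $g\geq3$, vectors $u_1,\ldots,u_{n-1}\in\RR^n$, and a real linear
combination $\overline M$ of the $\overline P_{kl}$, with coefficients
independent of $C$. Put
$\overline\Omega=\overline L_{u_1}\cdots\overline L_{u_{n-1}}$, and let
$c(\overline\Omega)$ be the product of the curvature forms. Suppose
that, for every complex curve $C$ of genus $g$, the top-degree form
$c_1(\overline M)\wedge c(\overline\Omega)$ on $C^n$ has integral zero
and is not identically zero.

Then for every $B>0$ there is $\gamma>0$ such that
$\overline M^2\cdot\overline\Omega\leq-\gamma$ for every point of
$\mathcal M(\Qbar)$ with $h\leq B$.
\end{proposition}
\begin{proof}
For a smooth real function $\phi$ on the $n$th power of a complex curve,
put
\[
 q(\phi)=2\int\phi\,c_1(\overline M)\wedge c(\overline\Omega)
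        +\int\phi\,dd^c\phi\wedge c(\overline\Omega),
\]
where $dd^c=\frac{i}{\pi}\partial\bar\partial$. The linear term is not
identically zero, so $q(\phi)>0$ for a suitable small $\phi$. Locally
on the moduli space, the family of curves is differentiably trivial
and the curvature forms vary continuously. Let $\mathcal K$ be the
compact set of Lemma~\ref{lem:compact}. It follows that there is
$\gamma>0$ such that every curve in $\mathcal K$ admits a function with
$q(\phi)\geq2\gamma$.

Now let $C/K$ define a point $s$ with $h(s)\leq B$. For each conjugate
pair of embeddings containing some $\sigma$ with
$\sigma(s)\in\mathcal K$, choose such a function $\phi_\sigma$ and its
conjugate. For the other pairs take zero. Let $\overline M(\phi)$ be
obtained by multiplying the metric at $\sigma$ by $e^{-\phi_\sigma}$.
Then
\[
 \overline M(\phi)^2\cdot\overline\Omega
 =\overline M^2\cdot\overline\Omega
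  +\frac1{[K:\QQ]}\sum_\sigma q(\phi_\sigma)
 \geq\overline M^2\cdot\overline\Omega+\gamma .
\]

It remains to show that the left side is nonpositive. The bundle
$\overline A=\sum_k\overline P_{kk}$ is nef, and $A$ is ample. Since
$c(\overline\Omega)$ is a nonzero positive form, $A\cdot\Omega>0$.
Approximate the $u_i$ and the coefficients of $\overline M$ by rational
ones, obtaining $u_i'$ and $\overline M'$. Put
$\overline\Omega'=\prod_i(\overline L_{u_i'}+t\overline A)$ with $t>0$
rational, and $\rho=(M'\cdot\Omega')/(A\cdot\Omega')$. The Hodge index
theorem gives
\[
 \bigl(\overline M'(\phi)-\rho\overline A\bigr)^2\cdot\overline\Omega'
 \leq0 .
\]
As the approximations converge and $t\to0$, we have $\rho\to0$ because
$M\cdot\Omega=0$. The limit is the required inequality.
\end{proof}

\subsection{Genus four}

\begin{proposition}\label{prop:four}
Let $g=4$. On $C^2$, put
$\overline U=\frac12(\overline P_{11}+\overline P_{22})$,
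$\overline M=\overline U+4\overline P_{12}$, and
$\overline\Omega=\overline L_{(1,1)}=\overline U+\overline P_{12}$.
These satisfy the hypotheses of Proposition~\ref{prop:gain}, and
\[
 \overline M^2\cdot\overline\Omega=-16\bigl(H+\tfrac32\omega^2\bigr).
\]
\end{proposition}
\begin{proof}
The geometric intersection numbers are $U^2=2g^2$, $U\cdot P_{12}=0$,
and $P_{12}^2=-2g$. Thus $M\cdot\Omega=32-32=0$.

The form $c_1(\overline U)\wedge c_1(\overline P_{12})$ vanishes
identically for reasons of type. At a point of the diagonal, the two
tangent lines in $J$ coincide, so
$c_1(\overline P_{12})^2=-c_1(\overline U)^2$. There
$c_1(\overline M)\wedge c(\overline\Omega)=-3c_1(\overline U)^2$, which
is nonzero because $\iota$ is an immersion.

Lemma~\ref{lem:graphs} gives
\[
 \overline U^3=\tfrac32gE,\qquad
 \overline U^2\overline P_{12}=0,\qquad
 \overline U\,\overline P_{12}^2=-E,\qquad
 \overline P_{12}^3=-H .
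\]
Hence $\overline M^2\cdot\overline\Omega=6E-24E-16H$. Finally,
$E=\frac43\omega^2$.
\end{proof}

\subsection{Genus three}
Throughout this subsection $g=3$. We first express the graph rules in
an exterior algebra.

Let $\Lambda_n$ be the real exterior algebra on generators
$\psi_{kc},\bar\psi_{kc}$, where $1\leq k\leq n$ and $1\leq c\leq3$.
We call $k$ the vertex and $c$ the colour. Put
\[
 p_{kl}=\sum_{c=1}^3
   \bigl(\psi_{kc}\bar\psi_{lc}+\psi_{lc}\bar\psi_{kc}\bigr).
\]
These elements are even, so they commute. For $f\in\Lambda_n$, let
$\varepsilon_k(f)$ and $\vartheta_{kl}(f)$, with $k\ne l$, be the sums
of the coefficients in $f$ of the monomials
\[
 \psi_{k1}\bar\psi_{k1}\psi_{k2}\bar\psi_{k2}
   \prod_{j\ne k}\psi_{jc_j}\bar\psi_{jc_j}
 \qquad\text{and}\qquad
 \prod_{c=1}^3\psi_{kc}\bar\psi_{lc}
   \prod_{j\ne k,l}\psi_{jc_j}\bar\psi_{jc_j},
\]
respectively. In each case the sum runs over all choices of the
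colours $c_j$.

\begin{lemma}[Exterior algebra formula]\label{lem:exterior}
Let $F$ be a homogeneous polynomial of degree $n+1$ in the
$\overline P_{kl}$, and let $f\in\Lambda_n$ be the same polynomial in
the $p_{kl}$. The arithmetic intersection number of $F$ on $C^n$ is
\[
 \frac E8\sum_k\varepsilon_k(f)-\frac H6\sum_{k<l}\vartheta_{kl}(f).
\]
\end{lemma}
\begin{proof}
It suffices to treat a monomial, with graph $\Gamma$. Both sides vanish
if some vertex has valence at most one. The valences add up to $2n+2$,
so otherwise they are $(4,2,\ldots,2)$ or $(3,3,2,\ldots,2)$, up to
order. Only the term of the formula indexed by the exceptional
vertices can then be nonzero.

At a vertex $k$ of valence two, that term applies the operation
$\tau_k$ of extracting the coefficient of $\psi_{kc}\bar\psi_{kc}$ and
summing over $c$. We have $\tau_k(p_{kk})=6=2g$. For $j,l\ne k$, the
contributing terms of $p_{jk}p_{kl}$ are
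\[
 \psi_{jc}\bar\psi_{kc}\psi_{kc}\bar\psi_{lc}
 +\psi_{kc}\bar\psi_{jc}\psi_{lc}\bar\psi_{kc}
 =-\psi_{kc}\bar\psi_{kc}
   \bigl(\psi_{jc}\bar\psi_{lc}+\psi_{lc}\bar\psi_{jc}\bigr),
\]
so $\tau_k(p_{jk}p_{kl})=-p_{jl}$. These are rules (ii) and (iii) of
Lemma~\ref{lem:graphs}. After all vertices of valence two are removed,
one of the three graphs in rule (iv) remains. For these the formula
follows from
\[
 \varepsilon_1(p_{11}^2)=8,\qquad
 \vartheta_{12}(p_{12}^3)=6,\qquad
 \vartheta_{12}(p_{11}p_{12}p_{22})=0 .\qedhere
\]
\end{proof}

Now take $n=5$, index the factors by $\ZZ/5\ZZ$, and put
\[
 a_k=\cos\frac{2\pi k}5,\qquad b_k=\sin\frac{2\pi k}5,\qquad
 [kl]=a_kb_l-a_lb_k=\sin\frac{2\pi(l-k)}5 .
\]

\begin{proposition}[The pentagon identity]\label{prop:pentagon}
On $C^5$ one has
\[
 \overline L_a^4\overline L_b^2=\overline L_a^2\overline L_b^4=0,
 \qquad
 \overline L_a^3\overline L_b^3
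   =\frac{1125}{16}\bigl(H+\tfrac32\omega^2\bigr).
\]
\end{proposition}
\begin{proof}
Write $\psi_c(u)=\sum_ku_k\psi_{kc}$, and similarly $\bar\psi_c(u)$.
The bundle $\overline L_u$ corresponds to
$\sum_c\psi_c(u)\bar\psi_c(u)$. The fourth power of this element is
zero, which proves the first assertion.

The product $\overline L_a^3\overline L_b^3$ corresponds to $36f$, where
\[
 f=\prod_{c=1}^3\psi_c(a)\bar\psi_c(a)\psi_c(b)\bar\psi_c(b).
\]
In the factor of colour $c$, the coefficient of
$\psi_{kc}\bar\psi_{lc}\psi_{jc}\bar\psi_{jc}$ is $[kj][lj]$ whenever
$j\ne k,l$. This includes the case $k=l$. Put
\[
 x=\sin^2\frac{2\pi}5,\qquad y=\sin^2\frac{4\pi}5,
 \qquad\text{so that}\quad x+y=\frac54,\quad xy=\frac5{16}.
\]

In $\varepsilon_k(f)$, colours $1$ and $2$ each occupy $k$ and one more
vertex, say $i$ and $j$. Colour $3$ occupies the remaining vertices
$r,s$. Thus
\[
 \varepsilon_k(f)=2\sum_{\{i,j\}}[ki]^2[kj]^2[rs]^2 .
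\]
For $k=0$, the pairs $\{1,4\}$ and $\{2,3\}$ contribute $x^3$ and
$y^3$. The pairs $\{1,2\}$ and $\{3,4\}$ each contribute $x^2y$, and
the pairs $\{1,3\}$ and $\{2,4\}$ each contribute $xy^2$. By cyclic
symmetry,
\[
 \varepsilon_k(f)=2\bigl((x+y)^3-xy(x+y)\bigr)=\frac{25}8,
 \qquad
 \frac18\sum_k\varepsilon_k(f)=\frac{125}{64}.
\]

In $\vartheta_{kl}(f)$, the three other vertices receive the three
colours in any of six orders. Since $\prod_{j\ne k}[kj]=xy$,
\[
 \vartheta_{kl}(f)=6\prod_{j\ne k,l}[kj][lj]
  =\frac{6x^2y^2}{[kl][lk]}=-\frac{6x^2y^2}{[kl]^2}.
\]
Five pairs have $[kl]^2=x$ and five have $[kl]^2=y$. Therefore
\[
 -\frac16\sum_{k<l}\vartheta_{kl}(f)=5xy(x+y)=\frac{125}{64}.
\]
Lemma~\ref{lem:exterior} gives
$\overline L_a^3\overline L_b^3=36\cdot\frac{125}{64}(E+H)$, and
$E=\frac32\omega^2$.
\end{proof}

\begin{proposition}\label{prop:three}
The geometric intersection numbers $\alpha=L_a^3L_b^2$ and
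$\beta=L_a^2L_b^3$ are positive and independent of $C$. The classes
$\overline M=\beta\overline L_a-\alpha\overline L_b$ and
$\overline\Omega=\overline L_a^2\overline L_b^2$ satisfy the hypotheses
of Proposition~\ref{prop:gain}, and
\[
 \overline M^2\cdot\overline\Omega
 =-\frac{1125}{8}\,\alpha\beta\,\bigl(H+\tfrac32\omega^2\bigr).
\]
\end{proposition}
\begin{proof}
The numbers $\alpha,\beta$ are constant in families, and
$M\cdot\Omega=0$ by construction. The displayed formula follows from
Proposition~\ref{prop:pentagon}. It remains to examine the nonnegative
volume forms
\[
 \mu_a=c_1(\overline L_a)^3\wedge c_1(\overline L_b)^2,\qquad
 \mu_b=c_1(\overline L_a)^2\wedge c_1(\overline L_b)^3
\]
for a complex curve $C$.

Let $T=\operatorname{Lie}J$, with the Hermitian form
$c_1(\overline\Theta)$. The forms $c_1(\overline L_a)$ and
$c_1(\overline L_b)$ are the pullbacks of this form from the two
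summands of $T\oplus T$ under
\[
 (v_j)_j\longmapsto
 \Bigl(\sum_ja_j\,d\iota(v_j),\ \sum_jb_j\,d\iota(v_j)\Bigr).
\]
Choose $y_1,y_2,y_3\in C$ whose tangent lines span $T$. Let $T'$ be the
span of the first two, and let $\nu$ be a unit vector orthogonal to
$T'$. Fix an index $k$. Consider a point of $C^5$ whose $k$th
coordinate is $y_3$ and whose other coordinates are $y_1,y_1,y_2,y_2$.
Since $[ij]\ne0$ for $i\ne j$, the tangent space at this point maps
isomorphically onto
\[
 (T'\oplus T')\oplus\CC\,(a_k\nu,b_k\nu).
\]
There $\mu_a=a_k^2\mu$ and $\mu_b=b_k^2\mu$ for a positive volume
element $\mu$.

Taking $k=1$ shows that $\alpha,\beta>0$. Taking $k=0$, where $a_0=1$
and $b_0=0$, shows that
$c_1(\overline M)\wedge c(\overline\Omega)=\beta\mu_a-\alpha\mu_b$ is
not identically zero.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
For $g=2$ the curve is hyperelliptic and $H=0$ \cite{Zh10}. For
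$g\geq5$, inequality \eqref{eq:wilms} gives \eqref{eq:gap} with
$\delta=(g-4)/(2g-2)$.

Let $g\in\{3,4\}$, and let $C_1,C_2$ be as in
Lemma~\ref{lem:comparison}. If $\omega^2\geq2C_1$, then
\[
 H+\tfrac32\omega^2\geq\omega^2-C_1\geq\tfrac12\omega^2 .
\]
If $\omega^2<2C_1$, then $h\leq C_2(2C_1+1)$. Apply
Proposition~\ref{prop:gain} to the classes of
Proposition~\ref{prop:four} or Proposition~\ref{prop:three}. This gives
$\gamma'>0$, independent of the curve, such that
\[
 H+\tfrac32\omega^2\geq\gamma'\geq\frac{\gamma'}{2C_1}\,\omega^2 .
\]
Thus \eqref{eq:gap} holds with $\delta=\min\{1/2,\gamma'/(2C_1)\}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main-proof}

\subsection{Points below the mean height}

\begin{proposition}\label{prop:count}
For $g\geq2$ and $0<\eta<1$ there is $n_0=n_0(g,\eta)$ such that every
curve of genus $g$ over $\Qbar$ has fewer than $n_0$ points with
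\[
 |x|^2<(1-\eta)\,\frac{\omega^2}{4g-4}.
\]
\end{proposition}
\begin{proof}
Put $\mu=\omega^2/(4g-4)$, which is positive by
Theorem~\ref{thm:known}(ii). Let $x_1,\ldots,x_n$ be distinct points
satisfying the inequality. Summing \eqref{eq:pairing} over ordered
pairs gives
\begin{align*}
 \sum_{i\ne j}(x_i,x_j)_a
 &=\frac{n-1+g}{g}\sum_i|x_i|^2-\sum_{i,j}\langle x_i,x_j\rangle
    -\frac{n(n-1)}{g}\,\mu\\
 &\leq\frac{n\mu}{g}\bigl(g-\eta(n-1)\bigr),
\end{align*}
because the N\'eron--Tate pairing is positive semidefinite. By
\eqref{eq:local} and Proposition~\ref{prop:green}, the left side is at
least $-C_0n\log(2n)\varphi$. Wilms's inequality says that
$\varphi\leq4(2g+1)\mu$. Consequently,
\[
 \eta(n-1)\leq g+4g(2g+1)C_0\log(2n),
\]
which bounds $n$ in terms of $g$ and $\eta$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\delta\leq1$ be as in Theorem~\ref{thm:gap}, put $\eta=\delta/6$,
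and take $n_0$ from Proposition~\ref{prop:count}. With fewer than $n_0$
exceptions, a point $e$ satisfies
$6(g-1)|e|^2\geq\frac32(1-\eta)\omega^2$. For such a point,
\eqref{eq:zhang} and \eqref{eq:gap} give
\begin{align*}
 \langle\Delta_e,\Delta_e\rangle
 &\geq H+\tfrac32(1-\eta)^2\omega^2+6(g-1)\eta|e|^2\\
 &\geq(\delta-3\eta)\,\omega^2+6\eta|e|^2
  =\tfrac\delta2\,\omega^2+\delta|e|^2 .
\end{align*}
The bound $\omega^2\geq c_0\max\{h_{\Fal}(C),1\}$ now yields
\eqref{eq:main}.

If $C$ is defined over $K$, both sides of \eqref{eq:main} are constant
on the Galois orbit of $e$ over $K$. An exceptional point therefore has
fewer than $n_0$ conjugates.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ceresa}]
For a curve $V\subset J$, the main theorem of \cite{Gu} gives
\[
 h_{\mathrm{BB},\mathcal F}(\Ce(V))
 =-\tfrac16\,\overline P^3\cdot[V\times V].
\]
For $V=C-e$, the right side equals
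$\frac16\langle\Delta_e,\Delta_e\rangle$ by \cite[Theorem~2.3.5]{Zh10}.
Apply Theorem~\ref{thm:main}.
\end{proof}

\section*{Index of notation}
\begin{center}\small
\begin{tabular}{@{}lll@{}}
\toprule
Symbol & Meaning & Reference\\
\midrule
$\Delta_e$, $H$ & Modified diagonal; height of $\Delta_\xi$ & \eqref{eq:zhang}\\
$\omega^2$, $\varphi$ & Admissible self-intersection; total $\varphi$-invariant & \eqref{eq:pairing}, \eqref{eq:local}\\
$|x|^2$ & N\'eron--Tate height of $x-\xi$ & \eqref{eq:pairing}\\
$\mathcal M$, $h$ & Parameter variety and its Weil height & Lemma~\ref{lem:comparison}\\
$\overline P_{kl}$, $\overline L_u$ & Adelic line bundles on $C^n$ & Definition~\ref{def:bundles}\\
$E$ & The number $\overline P_{11}^2=\frac g{g-1}\omega^2$ & Lemma~\ref{lem:graphs}\\
$\overline M$, $\overline\Omega$ & Classes in the Hodge index inequality & Proposition~\ref{prop:gain}\\
$\varepsilon_k$, $\vartheta_{kl}$ & Coefficient functionals on $\Lambda_n$ & Lemma~\ref{lem:exterior}\\
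\bottomrule
\end{tabular}
\end{center}

\end{document}
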